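# GAIN-INDEPENDENT THRESHOLDS FOR RETARDED SYNCHRONIZATION IN MISMATCHED TIME-DELAYED SYSTEMS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The known conditions for synchronization of linearly coupled time-delayed systems at long delay require a coupling that grows in proportion to the feedback gain. We show that for Mackey-Glass systems this growth is unnecessary. Let $\alpha_1,\alpha_2$ be the relaxation coefficients of the master and the response, and let $b>2$ be the exponent of the nonlinearity. We prove that the retarded synchronization manifold attracts all positive solutions exponentially if $\alpha_2/\alpha_1>(b^2+2b-4)/4$, whatever the gain and the constant delay times. For $b>4$ we prove that the true delay-independent threshold tends to exactly $b-1$ as the gain tends to infinity. Gain-independent conditions are also derived for a general class of nonlinearities, for variable delay times and for multi-feedback systems.

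Key words: chaos synchronization, time-delayed systems, Mackey-Glass model, parameter mismatch, variable delay, global stability

## 1. INTRODUCTION

Coupled chaotic systems can follow a common trajectory [1]. Time-delayed systems are a standard setting for this effect, because a single scalar equation can produce high-dimensional chaos. The basic quantitative question is how strong the coupling has to be.

Shahverdiev, Nuriev, Hashimov and Shore [2] studied a master system $\dot x=-\alpha_1x+kf(x_{\tau_1})$, where $x_\tau=x(t-\tau)$. It drives a response with relaxation coefficient $\alpha_2$ through a linear term with delay $\tau_2$. They found that the retarded manifold $y=x_{\tau_2}$ exists when the coupling rate equals the mismatch $\alpha_2-\alpha_1$, and that it is linearly stable if

$$\alpha_2>k\sup|f'|.\tag{1}$$

For the Mackey-Glass function $f(u)=u/(1+u^b)$ with $b\ge3+2\sqrt2$, this reads $\alpha_2>k(b-1)^2/(4b)$. For variable delay times their condition has an extra factor $(1-\dot\tau_1)^{-1/2}$ on the right.

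Bounds of this type go back to Pyragas [3] and to Bünner and Just [4]. Halanay's inequality [5] makes (1) global and valid for every bounded variable delay. Senthilkumar and co-workers treated time-dependent coefficients and couplings [6,7], and recent work on two-delay systems also starts from a Lipschitz bound [8]. Delay-dependent tests, reviewed in [9], can relax (1) at short delay. However, a test that uses only the range of $f'$ must also cover the constant slope $\min f'$. At long delay every such test therefore requires $\alpha_2$ proportional to $k$. We know of no earlier sufficient condition for this model that is uniform in both gain and delay.

In this paper we use the dynamics of the master to remove the dependence on the gain. Put $R=k/\alpha_1>1$. Let $c_*(b,R)$ be the infimum of the numbers $c_0\ge1$ such that the Mackey-Glass systems synchronize globally for all $\alpha_2/\alpha_1>c_0$ and all constant delays. For every $b>2$ we prove

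$$b-1-\frac bR\ \le\ c_*(b,R)\ \le\ \frac{b^2+2b-4}{4}.\tag{2}$$

For every $b>4$, and for every $b\in(2,4]$ that is not an algebraic integer, we prove

$$\lim_{R\to\infty}c_*(b,R)=b-1.\tag{3}$$

The lower bound in (2) is the classical Hopf bound. The upper bound and the limit (3) are the main results. We also treat variable delay times and multi-feedback systems.

Several tools are borrowed. Comparing positive solutions through their ratio underlies Thompson's metric [10] and is common in population models; see [11]. Bounding a delay equation by an interval map is also standard; see [12]. The new ingredients are the growth estimate (10), the weight (15) and the inequality (19).

## 2. GENERAL THEORY

Consider the systems of [2] under their existence conditions, with $\alpha_2>\alpha_1>0$:

$$\begin{aligned}\dot x&=-\alpha_1x+kf\big(x(t-\tau_1(t))\big),\\ \dot y&=-\alpha_2y+kf\big(y(t-\tau_1(t-\tau_2))\big)+(\alpha_2-\alpha_1)x_{\tau_2}.\end{aligned}\tag{4}$$

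The delay $\tau_1\ge0$ is bounded and Lipschitz. If it varies, its modulation in the response has to be retarded by $\tau_2$, as written; otherwise $y=x_{\tau_2}$ is in general not a solution. We replace $y(t)$ by $y(t+\tau_2)$, measure time in units of $1/\alpha_1$, and put $c=\alpha_2/\alpha_1$. Then

$$\dot x=-x+Rf(x_\tau),\qquad \dot y=-cy+Rf(y_\tau)+(c-1)x,\tag{5}$$

and the manifold becomes $y=x$.

We assume that $f:(0,\infty)\to(0,\infty)$ is bounded and $C^1$, that $Rf(u)>u$ for small $u$, and that for some $B>1$

$$-B\le E(u):=\frac{uf'(u)}{f(u)}<1.\tag{6}$$

Integrating (6) shows that

$$f(ru)/f(u)\ \text{ lies between }\ r\ \text{ and }\ r^{-B}.\tag{7}$$

The map $Rf$ sends $[\epsilon,C]$ into itself when $C\ge R\sup f$ and $\epsilon$ is small. Hence, for continuous positive initial data, $x$ stays in a compact subset of $(0,\infty)$. By (5), so does $y$.

Let $f[u,v]$ be the divided difference, with $f[u,u]=f'(u)$. The error $y-x$ solves

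$$\dot\delta=-c\delta+Rf[x_\tau,y_\tau]\,\delta_\tau .\tag{8}$$

For $y=x$ this is the linearized error equation. We say that the systems *synchronize* if, for all continuous positive initial data, the error and all solutions of the linearized equation decay exponentially.

*Reduction to bounded pasts.* Call a solution $(x,y,\delta)$ of (5) and (8) on $(-\infty,0]$ an *obstruction* if:

- $x$ and $y$ stay in a compact subset of $(0,\infty)$;
- $\delta$ is bounded and not identically zero;
- either $\delta=y-x$ or $y\equiv x$.

Here a variable delay is replaced by a limit of its translates. We show that the systems synchronize if there is no obstruction.

Suppose that the error, or a linearized solution, $\delta$ does not decay exponentially. Then $e^{t/j}|\delta(t)|$ is unbounded for each $j$. Choose $t_j\ge j$ at which it is positive and maximal over $[0,t_j]$. The functions $\delta_j=\delta(t_j+\cdot)/\delta(t_j)$ satisfy $\delta_j(0)=1$ and $|\delta_j(t)|\le e^{|t|/j}$ on $[-j,0]$. By the Arzelà-Ascoli theorem, they and the translates of $x,y,\tau$ converge locally uniformly along a subsequence. If the limits of $x$ and $y$ differ, their difference gives an obstruction. Otherwise the limit of $\delta_j$ gives one.

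From now on we work with an obstruction. If bounded functions on $(-\infty,0]$ satisfy $\dot\sigma=h(G-\sigma)$ with $h\ge h_0>0$, then

$$\sigma(t)=\int_{-\infty}^tG(s)\,h(s)e^{-\int_s^th}\,ds.\tag{9}$$

The kernel is a probability density, and it gives weight at most $e^{-h_0L}$ to $s<t-L$.

*Growth rate of the master.* We next show that for a constant delay

$$-x\le\dot x\le Bx,\qquad \frac{d}{dt}f(x)\le Bf(x),\tag{10}$$

whatever the gain. Put $w=Rf(x_\tau)$ and $\eta=\dot x/x$. Then $\eta$ is bounded and $\eta\ge-1$. By compactness $E_+=\max(0,\sup E(x))<1$. Hence

$$\frac{d}{dt}\ln f(x)=E(x)\eta\le I:=\max(B,\ E_+\sup\eta).$$

Since $x(t)=\int_0^\infty e^{-s}w(t-s)\,ds$ and $\dot w\le Iw$, we have $\dot x\le Ix$. Thus $\sup\eta\le\max(B,E_+\sup\eta)$. This forces $\sup\eta\le B$ and $I=B$, which proves (10).

*A stability condition.* Now allow any delay, and suppose that $p:=w/x\le P$. The ratio $r=y/x$ obeys

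$$\dot r=(c-1+p)(G-r),\qquad G=1+\theta\Big(\frac{f(y_\tau)}{f(x_\tau)}-1\Big),$$

where $\theta=p/(c-1+p)\le\theta_0:=P/(c-1+P)$. By (9), $r\ge1-\theta_0$. If $r_1=\sup r$ exceeded $(1-\theta_0)^{-B}$, then (7) would give $G\le1+\theta_0(r_1-1)<r_1$, contradicting (9). Hence

$$1-\theta_0\le y/x\le(1-\theta_0)^{-B}.\tag{11}$$

We claim that such an obstruction cannot exist if

$$c-1>(B-1)P,\tag{12}$$

that is, if $\theta_0B<1$. Throughout the paper put

$$\nu=\frac{B+1}2,\qquad N(\sigma)=\max(\sigma,1/\sigma)-1 .$$

The function $V(r)=N(1+\nu(r-1))$ is convex on $r>1-1/\nu$ and vanishes only at $r=1$. This domain contains $[1-\theta_0,\infty)$. Let $\hat r=1+(r^{-B}-1)/B$. The product $(1+\nu(r-1))(1+\nu(\hat r-1))$ equals $1$ at $r=1$. Its derivative is

$$\frac{\nu(\nu-1)}{B}\big[1+Br^{-B-1}-(B+1)r^{-B}\big]\ge0,$$

by the arithmetic-geometric mean inequality. As $r$ and $\hat r$ lie on opposite sides of $1$, it follows that $V(\hat r)\le V(r)$.

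By (7), $G=1+\theta B(G'-1)$ for some $G'$ between $r_\tau$ and $\hat r_\tau$. Convexity gives $V(G)\le\theta_0B\,V(r_\tau)$. Then (9) gives $\sup V(r)\le\theta_0B\sup V(r)$, so $y\equiv x$. In that case $\delta/x$ satisfies (9) with $G=\theta E(x_\tau)\delta_\tau/x_\tau$. Since $|\theta E|\le\theta_0B<1$, we get $\delta\equiv0$, which proves the claim.

For a constant delay, (10) allows $P=B+1$. Thus, *for every nonlinearity of the above class, every gain and all constant delays, the systems synchronize if*

$$\alpha_2>B^2\alpha_1.\tag{13}$$

*A necessary condition.* Let $f$ be smooth, and let the master rest at an equilibrium $x^*$ with $Rf'(x^*)=-L<-c$. The response has the characteristic equation $\mu+c+Le^{-\mu\tau}=0$. Put $\omega=\sqrt{L^2-c^2}$. At $\tau=\omega^{-1}\arccos(-c/L)$ the only imaginary roots are $\pm i\omega$. They are simple, and $\operatorname{Re}(d\mu/d\tau)^{-1}=L^{-2}\ne0$. Under these conditions the Hopf theorem [13, Ch. 11] gives nonconstant periodic responses near $x^*$ for some nearby delays. Synchronization for all delays therefore requires $c\ge L$.

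## 3.1. EXAMPLE 1: THE IKEDA MODEL

For $kf(u)=-\beta\sin u$, with real initial data, condition (1) cannot be improved uniformly in the delay. The equilibrium $x^*=0$ has the largest possible slope, so the Hopf argument shows that $\alpha_2\ge\beta$ is necessary. Halanay's inequality shows that $\alpha_2>\beta$ is sufficient. Thus some structural hypothesis, such as (6), is needed for a gain-independent result.

## 3.2. EXAMPLE 2: THE MACKEY-GLASS MODEL

Let $f(u)=uq(u)$ with $q(u)=1/(1+u^b)$, $b>2$ and $R>1$. Then (6) holds with

$$B=b-1,\qquad \nu=b/2,\qquad E=bq-B.$$

At the positive equilibrium $q=1/R$, so $L=b-1-b/R$. This gives the lower bound in (2).

For $R\ge2$ and any delay, an obstruction satisfies

$$\tfrac12R^{2-b}\le x\le R.\tag{14}$$

Indeed $f\le1$, and unimodality gives $\inf x\ge R\min(f(\inf x),f(R))$. So either $(\inf x)^b\ge R-1\ge1$, or $\inf x\ge Rf(R)$.

*Change of variables.* Let the delay be constant, and let $\kappa:=c-\nu>0$. Write $\bar g(t)=\nu\int_0^\infty e^{-\nu s}g(t-s)\,ds$, and put $F=\overline{f(x)}$. Define

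$$W=\nu x-(\nu-1)\bar x,\qquad A=\nu y-(\nu-1)\bar x.\tag{15}$$

Since $\dot{\bar x}=\nu(x-\bar x)$, we have $W=\overline{\dot x+x}=RF_\tau$ and $\dot W=\nu(w-W)$. With $\lambda=\nu/(\nu+B)$, estimate (10) gives

$$\bar x\ge\lambda x,\qquad F\ge\lambda f(x),\qquad|\dot W|\le BW.\tag{16}$$

From (5),

$$\dot W+cW=R\big(\nu f(x)+\kappa F\big)_\tau,\qquad \dot A+cA=R\big(\nu f(y)+\kappa F\big)_\tau .$$

Hence $A$ and $W$ are positive and bounded away from zero. Their ratio $\sigma=A/W$ satisfies $\dot\sigma=h(\Gamma_\tau-\sigma)$, where

$$h=c+\frac{\dot W}{W}\ge\kappa,\qquad \Gamma=\frac{\nu f(y)+\kappa F}{\nu f(x)+\kappa F}.$$

Put $m=\min(x,y)$, $M=\max(x,y)$ and $S=-f[m,M]$. Direct substitution gives $N(\Gamma)=\rho N(\sigma)$ with

$$\rho=\frac{|S|\,\big(\nu m-(\nu-1)\bar x\big)}{\nu\min(f(m),f(M))+\kappa F}.\tag{17}$$

Let $z=\nu|\delta|/\min(A,W)$. If $\delta=y-x$, then $z=N(\sigma)$, and (9) with Jensen's inequality gives

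$$z(t)\le\int_{-\infty}^t(\rho z)(s-\tau)\,h(s)e^{-\int_s^th}\,ds.\tag{18}$$

If $y\equiv x$, the same inequality follows by applying (9) to $\delta/W$. It remains to estimate $\rho$.

*The main inequality.* We show that whenever $S>0$,

$$S\big(\nu m-(\nu-1)\bar x\big)\le\nu f(M)+\kappa_*F\tag{19}$$

*holds with $\kappa_*=\nu^2-1$. Moreover, there is a number $u_1(b)$ such that (19) holds with $\kappa_*=\nu-1$ when $m\ge u_1(b)$.*

Fix the time $t$, and treat $m,M,S$ as constants. Put

$$T=Sm-f(M)=SM-f(m),\qquad H(v)=\kappa_*f(v)+(\nu-1)Sv .$$

Then (19) says that $\overline{H(x)}(t)\ge\nu T$, so we may assume $T>0$. The numbers $S$ and $T$ are the means over $[m,M]$ of

$$S_0=-f'=q(B-bq),\qquad T_0=-(uf)'=uq(b-2-bq).$$

For $m=M$ they are the values at that point. In particular $T\to0$ as $m\to\infty$, uniformly in $M$. The slope $S_0$ is positive on $[1,\infty)$. It increases up to the point $u_0>1$ where $q=B/(2b)$ and decreases afterwards, and $u_0S_0(u_0)=Bf(u_0)/2$. Let $v_1=\min(m,1)$. There are three steps.

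(i) *$H(v)\ge\nu T$ for all $v\ge v_1$.*

Let $g(u)=f(m)(u/m)^{-B}$. By convexity,

$$(\nu-1)\big(g(v)-g'(u)v\big)\ge(\nu-1)(B+1)g(u)=-\nu\,(ug)'(u).$$

Averaging over $u\in[m,M]$ shows that

$$(\nu-1)\big(g(v)+S'v\big)\ge\nu\big(S'M-f(m)\big)$$

for $S'=-g[m,M]$. This inequality is affine in $S'$ and also holds for $S'=0$. By (7), $0<S\le-g[m,M]$, and $f\ge g$ on $[m,\infty)$. Therefore

$$(\nu-1)\big(f(v)+Sv\big)\ge\nu T\qquad(v\ge m).\tag{20}$$

For $1\le v<m$ we use

$$f(m)+Sm=f(v)+Sv+\int_v^m(S-S_0)\,du.$$

The integrand is nonpositive for $u\ge u_0$, so (20) extends to all $v\ge u_0$. If $v<u_0$, the integral is at most $u_0S_0(u_0)\le\nu f(v)$. Then (20) at $m$ gives (i) for $\kappa_*=(\nu-1)(\nu+1)$. For $\kappa_*=\nu-1$ and large $m$, we have $H\ge(\nu-1)f(u_0)\ge\nu T$ on $[1,u_0]$.

(ii) *Put $\gamma=(\nu+B)/(bB)$ and $U(v)=\lambda v\,\big(\kappa_*q(v)^\gamma+(\nu-1)S\big)$. Then $U(v_1)\ge\nu T$.*

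For $\kappa_*=\nu-1$ and large $m$, this holds because $T\to0$. Let $\kappa_*=\nu^2-1$. Since $\gamma\le1/\nu$, we have $q(v_1)^\gamma\ge2^{-1/\nu}\ge\nu/(\nu+1)$. So it is enough to prove

$$v_1(\nu-1)(\nu+S)\ge(\nu+B)T.\tag{21}$$

Suppose first that $m\le1$, and put $\zeta=M/m$. The function $s\mapsto1/(1+e^s)$ has Lipschitz constant $1/4$. Hence

$$\frac{(\zeta-1)T}{m}=\frac1{1+m^b}-\frac{\zeta^2}{1+m^b\zeta^b}\le\frac1{1+m^b}-\frac1{1+m^b\zeta^{b-2}}\le\frac{b-2}4\ln\zeta .$$

Thus $T\le(b-2)m/4$, also for $\zeta=1$ by continuity. Since $T\le Sm$,

$$(\nu+B)T=(\nu-1)T+bT\le(\nu-1)Sm+\nu(\nu-1)m,$$

which is (21).

Suppose next that $m>1$. Inequality (21) is affine in $(S,T)$, so it suffices to check it for $(S_0(u),T_0(u))$ with $u\ge1$ and $T_0(u)>0$. Write $a=1-2/b$ and $q=a\xi$, so that $0<a,\xi<1$. The required inequality becomes

$$b(2+a)\,uq\,(1-\xi)-S_0\le\nu.\tag{22}$$

We have $S_0\ge ba^2\xi(1-\xi)$. Also $u\le a+u^\nu/\nu$ and $u^\nu\le q^{-1/2}$, so $uq\le a^2\xi+(2/b)\sqrt{a\xi}$. The left side of (22) is therefore at most

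$$b(1+a)a^2\xi(1-\xi)+2(2+a)\sqrt a\,\sqrt\xi\,(1-\xi)\le\frac b4(1+a)a^2+\frac25(2+a)(1+a).$$

Here we used $\sqrt\xi(1-\xi)<2/5$ and $2\sqrt a\le1+a$. Finally,

$$\nu-\frac b4(1+a)a^2=1+a+\frac{a^2}2,$$

and this exceeds $\frac25(2+a)(1+a)$ by $(2-2a+a^2)/10>0$. This proves (ii).

(iii) *Comparison along the past.*

Since $b\gamma\le2$, the function $U$ is increasing on $(0,1]$, and $U(0+)=0$. The choice of $\gamma$ gives

$$U+\frac B\nu vU'=v\big(\kappa_*q^{1+\gamma}+(\nu-1)S\big)\le H.\tag{23}$$

By (ii) there is $v_0\le v_1$ with $U(v_0)=\nu T$. By (i) and (23), $H\ge\nu T$ on $[v_0,\infty)$.

Consider the bounded Lipschitz function $Y=U(\min(x,v_0))$. It satisfies $\dot Y+\nu Y\le\nu H(x)$ almost everywhere. Where $x<v_0$, this follows from (23) and $\dot x\le Bx$. Where $x\ge v_0$, we have $Y=\nu T\le H(x)$ and $\dot Y=0$ almost everywhere. Integrating, and using $x(t)\ge m\ge v_0$, we get $\overline{H(x)}(t)\ge Y(t)=\nu T$. This proves (19).

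*The bound for all gains.* If $S\le0$, then $|S|\le f(m)/m$ by (7), and (16) and (17) give

$$\rho\le\frac{\nu-(\nu-1)\lambda}{\nu+\kappa\lambda}=\frac b{c+B}<1.\tag{24}$$

If $S>0$, then (19) and $F\ge\lambda f(M)$ give

$$\rho\le\frac{\nu+\kappa_*+B}{c+B}\quad\text{if }\kappa\ge\kappa_*,\qquad\qquad\rho\le\frac{\kappa_*}{\kappa}\quad\text{if }\kappa\le\kappa_*.\tag{25}$$

For $c>\nu^2+\nu-1=(b^2+2b-4)/4$ we therefore have $\sup\rho<1$. Then (18) forces $z\equiv0$, so there is no obstruction. This completes the proof of (2).

*The exact high-gain threshold.* We now prove (3). In view of (2), only the upper limit is needed. Fix $c_0>B$, and suppose that obstructions exist for $R_j\to\infty$, $c_j\ge c_0$ and arbitrary constant delays $\tau^{(j)}$. Then $\kappa>\nu-1$, and $\rho\le\nu+1$ by (24) and (25). Since (18) is homogeneous in $z$, we may divide each $z_j$ by its supremum.

Call a pair $(\ell,Z)$ *attained* if, along a subsequence, there are times $t_j\le0$ with

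$$\frac{\ln W_j(t_j)}{\ln R_j}\to\ell,\qquad z_j(t_j)\to Z .$$

These quotients are bounded, by (14) and $W=RF_\tau$. So some pair $(\ell_0,1)$ is attained. Define

$$\Phi(\ell)=1+\min(\ell,-B\ell),\qquad Q(\ell)=\begin{cases}b/(2B),&\ell<0,\\ \nu+1,&\ell=0,\\ 2B/(c_0+B),&\ell>0.\end{cases}$$

Note that $Q<1$ except at $\ell=0$. We claim that for every attained $(\ell,Z)$ with $Z>0$ there is an attained $(\ell',Z')$ with

$$\ell=\Phi(\ell'),\qquad Z\le Q(\ell')Z'.\tag{26}$$

The kernel in (18) gives weight $o(1)$ to times before $t_j-\sqrt{\ln R_j}$. So there is $s_j\in[t_j-\sqrt{\ln R_j},\,t_j]$ such that $t_j'=s_j-\tau^{(j)}$ satisfies $(\rho_jz_j)(t_j')\ge Z-o(1)$. By (16), $\ln W_j(s_j)/\ln R_j\to\ell$. Along a further subsequence the times $t_j'$ define an attained pair $(\ell',Z')$.

By (11) with $P=b$, the ratio $y/x$ is bounded above and below by positive constants independent of $j$. Hence (6), (7) and (17) give

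$$\rho\le C\cdot\frac Wx\cdot\frac{f(x)}F,\qquad\text{while}\qquad \frac Wx\le\nu,\qquad\frac{f(x)}F\le\frac1\lambda,$$

with $C$ independent of $j$. Since $\rho_j(t_j')\ge Z-o(1)$, both ratios are also bounded away from zero at $t_j'$. It follows that $\ln x_j(t_j')/\ln R_j\to\ell'$. The identity $W_j(s_j)=R_jF_j(t_j')$ and the bounds $\frac12\le f(u)/\min(u,u^{-B})\le1$ now give $\ell=\Phi(\ell')$.

If $\ell'<0$, then $x_j(t_j')$ and $y_j(t_j')$ tend to zero, so $S<0$ and (24) applies. If $\ell'>0$, they tend to infinity, so (25) applies with $\kappa_*=\nu-1$. If $\ell'=0$, we use $\rho\le\nu+1$. This proves (26).

Iterating (26), we obtain a backward orbit $\Phi(\ell_{i+1})=\ell_i$ such that

$$Q(\ell_1)Q(\ell_2)\cdots Q(\ell_i)\ge1\quad\text{for all }i.\tag{27}$$

We show that the product tends to zero. The forward orbit of $0$ begins $0,\,1,\,1-B,\,2-B,\dots$. Its second term is followed by $n=\lceil b-2\rceil$ negative terms. Apart from a bounded initial part, each zero in the backward orbit therefore belongs to its own block of $n+2$ terms. That block contributes at most

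$$(\nu+1)\Big(\frac b{2B}\Big)^n.$$

For $b>4$ we have $b/(2B)<2/3$, and the contribution is less than one:

- If $b\le5$, then $n=3$, and it is at most $\frac{b(b+2)}{4(b-1)}\cdot\frac49\le\frac{35}{36}$.
- If $b>5$, then $n\ge4$, and it is at most $(\frac n2+2)(\frac23)^n\le\frac{64}{81}$.

All other factors are at most a fixed number less than one. This contradicts (27).

For any $b>2$, the iterates $\Phi^i(0)$ with $i\ge2$ are values at $B$ of nonconstant integer polynomials with leading coefficient $\pm1$. If $b$ is not an algebraic integer, then $0$ is not periodic. It then occurs at most once in the backward orbit, and (27) again fails. This proves (3).

*Variable delay times.* Suppose that $1-\Lambda\le\dot\tau\le1$ almost everywhere, for some $\Lambda\ge1$. We show that *for all $R\ge R_1(b,\Lambda)$ the systems synchronize if*

$$\alpha_2/\alpha_1>1+2b(b-2)\Lambda^b .\tag{28}$$

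Condition (1) covers $R\le R_1$, so the threshold is again bounded over all gains.

Let $\psi(t)=t-\tau(t)$, so that $0\le\dot\psi\le\Lambda$. This property passes to limits of translates. Put $n=\lfloor b\rfloor$, $I_0=B$ and $I_{i+1}=1+\Lambda I_i$. Then $1+I_n\le2b\Lambda^b$. Since $p=1+\eta$, by (12) it suffices to prove $\eta\le I_n$ for large $R$.

If $\dot w\le Iw$ almost everywhere on $[t-1,t]$, with $I\ge0$, then

$$x(t)\ge w(t)\int_0^1e^{-(1+I)s}ds\ge\frac{w(t)}{2+I},$$

so $\eta(t)\le1+I$. Also $\dot w/w=\dot\psi\cdot(E(x)\eta)\circ\psi$, and $E\eta\le B$ wherever $E\le0$.

Suppose that $\eta(t_0)>I_n$. Applying these facts $n$ times gives points $s_i\in[t_i-1,t_i]$ and $t_{i+1}=\psi(s_i)$ such that

$$\eta(t_i)>I_{n-i},\qquad E(x(t_i))>0\qquad(1\le i\le n).$$

In particular $x(t_i)<1$ for these $i$.

Put $L_1=0$, $L_{i+1}=\Lambda(L_i+2)$ and $J_i=[t_i-L_i,t_i]$. Since $\dot x\ge-x$, we have $x\le e^{L_i}$ on $J_i$. If $t\in J_i$ and $s\in[t-2,t-1]$, then $0\le s_i-s\le L_i+2$, so $\psi(s)\in J_{i+1}$. Keeping only these $s$ in $x(t)=\int_{-\infty}^te^{s-t}w(s)\,ds$ gives

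$$\min_{J_i}x\ge\frac{e^{-2}R}{1+e^{bL_{i+1}}}\,\min_{J_{i+1}}x\qquad(1\le i<n).$$

With (14) this yields $1>x(t_1)\ge C(b,\Lambda)R^{\,n+1-b}$, where $C(b,\Lambda)>0$. Since $n+1>b$, this is impossible for large $R$, and (28) follows.

*Parameter values.* In [2] the values $\alpha_1=0.1$, $k=2$ and $b=10$ are used. Condition (1) then requires $\alpha_2>4.05$, whereas (2) gives global synchronization for $\alpha_2>2.9$. At $k=200$, condition (1) requires $\alpha_2>405$, and $\alpha_2>2.9$ is still sufficient. As $k\to\infty$ the exact threshold tends to $\alpha_2=0.9$.

For $b=10$ and $R<14.3$, condition (1) is the better of the two upper bounds. At the classical value $R=2$ it is already nearly exact, since (1) and (2) give $4\le c_*\le4.05$.

## 4. SYNCHRONIZATION BETWEEN MULTI-FEEDBACK MACKEY-GLASS SYSTEMS

Consider finitely many feedback loops with constant delays $d_i$ and gains $R_i>0$, where $\sum R_i>1$:

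$$\dot x=-x+\sum_iR_if(x_{d_i}),\qquad\dot y=-cy+\sum_iR_if(y_{d_i})+(c-1)x .$$

The analogue of (1) is $c>\sup|f'|\sum R_i$. We show that *$c>(b^2+2b-4)/4$ is sufficient for any number of loops, any gains and any delays.*

The reduction to obstructions is unchanged. The proof of (10) applies with $w=\sum R_if(x_{d_i})$, because the inequality $\dot w\le Iw$ holds term by term. Define $W$ and $A$ by (15), so that $W=\sum R_iF_{d_i}$. Estimates (16), (19), (24) and (25) remain valid, since they use the dynamics only through (10).

In the equation for $\sigma$, the term $\Gamma_\tau$ is replaced by a convex combination of the $\Gamma_{d_i}$, with weights proportional to $R_i(\nu f(x)+\kappa F)_{d_i}$. The linearized equation has the same weights. As $N$ is convex, we obtain $\sup z\le\sup\rho\cdot\sup z$ with $\sup\rho<1$. Hence there is no obstruction.

## 5. CONCLUSIONS

The parameter mismatch needed for retarded synchronization of Mackey-Glass systems stays bounded as the feedback gain grows, although the earlier sufficient conditions diverge linearly. The reason is that, after transients, the relative growth rate of the master is limited by its relaxation coefficient and not by its gain. For constant delays and $b>4$, the delay-independent threshold tends to exactly $\alpha_2=(b-1)\alpha_1$. The threshold also remains bounded for several feedback loops, and for Lipschitz variable delays with $\dot\tau\le1$.

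These thresholds guarantee synchronization for every positive master trajectory, chaotic or not. A typical chaotic trajectory may synchronize at weaker coupling. We have not determined $c_*$ at finite gain, the rate of convergence in (3), or the limit when $b\in(2,4]$ is an algebraic integer.
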